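\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{No cutoff on spherically symmetric trees, by gambler's ruin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chiclana and Peres proved that lazy simple random walk on a finite spherically symmetric tree satisfies $\tmix\le144\,\trel$, so that no sequence of such walks has pre-cutoff. We give a short, self-contained proof, which yields $\tmix\le12\,\trel$. The key observation is that a walk started from equilibrium in a branch of the tree reaches the leaves before it exits the branch with probability at least $1/2$. The proof also works in continuous time, at constant or variable speed.
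\end{abstract}

\maketitle

\section{Introduction}

A rooted tree is \emph{spherically symmetric} if vertices on the same level, that is, at the same distance from the root, have the same degree. All our trees are finite and have at least two vertices. The \emph{lazy simple random walk} $(X_t)$ stays put with probability $1/2$ and otherwise moves to a uniformly chosen neighbour. Its transition matrix $P$ is reversible with respect to the probability measure $\pi(x)\propto\deg(x)$, and its eigenvalues lie in $[0,1]$. Let $1-\gamma$ be the second largest eigenvalue, and put
\[
\trel=\frac1\gamma,\qquad d(t)=\max_x\|P^t(x,\cdot)-\pi\|_{\mathrm{TV}},\qquad
\tmix(\varepsilon)=\min\{t\ge0:d(t)\le\varepsilon\}.
\]
We write $\tmix=\tmix(1/4)$. A sequence of chains has \emph{pre-cutoff} if
\[
\sup_{0<\varepsilon<1/2}\ \limsup_{n\to\infty}\
\frac{\tmix^{(n)}(\varepsilon)}{\tmix^{(n)}(1-\varepsilon)}<\infty,
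\]
where a ratio with denominator zero is read as $\infty$. Cutoff, which means that these ratios tend to $1$, implies pre-cutoff.

\subsection*{Known results}
Cutoff can occur on trees \cite{PStree}. Basu, Hermon and Peres \cite{BHP} showed that on trees it is equivalent to $\tmix/\trel\to\infty$. Gantert, Nestoridi and Schmid \cite{GNS} ruled it out for the truncations of an infinite spherically symmetric tree of bounded degree, and asked whether the degree bound can be relaxed. Chiclana and Peres \cite[Theorem 1.1]{CP} then proved that $\tmix\le144\,\trel$ for every finite spherically symmetric tree, and deduced the absence of pre-cutoff. Theirs is the simplest proof, and the best constant, that we know of. We give a simpler proof of their theorem, in the following sharper form.

\begin{theorem}\label{main}
The lazy simple random walk on any finite spherically symmetric tree satisfies
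\begin{equation}\label{eq:main}
d(2t)\le3e^{-\gamma t/2}\qquad(t=0,1,2,\dots).
\end{equation}
Consequently $\tmix\le12\,\trel$, and no sequence of such walks has pre-cutoff.
\end{theorem}

\subsection*{What is new}
The proof in \cite{CP} builds a coupling to bound $\tmix$ by two expected hitting times, and splits into two cases according to which one dominates. The first case uses a variational bound and an inequality for concave sequences under monotone weights; the latter compares stationary and worst-case expected hitting times. The second case needs a separate test function and variance computation.

We also compare a stationary start with a worst-case start, but we do so for the whole law of the hitting time, by gambler's ruin (Step 2 below). This is the new ingredient. Cutting the tree at its centre of mass, instead of at its first branching point, leaves only one case. No coupling, expected hitting time, concavity lemma or variance computation is needed.

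The other ingredients are known, and each is proved here in a few lines. Central vertices are used in \cite{PShit,BHP}. Step 1 is a classical exit-time estimate; see Aldous and Brown \cite{AB}. Step 3 bounds $P^t(x,y)$ from below by hitting one state from both $x$ and $y$, an idea used by Hermon, Lacoin and Peres \cite{HLP}. The final passage to pre-cutoff is standard \cite[Chapter 18]{LP}. No result from these sources is assumed.

\section{Proof of Theorem \ref{main}}

Inner products and norms are those of $L^2(\pi)$, and $\pi(f)=\langle f,1\rangle$. Expanding $f$ in eigenfunctions of $P$ gives
\begin{equation}\label{eq:spec}
\langle f,Pf\rangle\le(1-\gamma)\|f\|^2+\gamma\,\pi(f)^2,
\qquad
\langle f,P^sf\rangle\ge\pi(f)^2\quad(s\ge0).
\end{equation}
In a spherically symmetric tree every vertex not on the last level has a child, so the level sizes are nondecreasing.

\subsection*{The centre}
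Let $T_z$ consist of the vertex $z$ and its descendants; $\pi(T_z)$ depends only on the level of $z$. Choose $v$ as far from the root as possible subject to $\pi(T_v)>1/2$. Two disjoint sets cannot both have mass above $1/2$, so $v$ is alone on its level. Hence the vertices outside $T_v$ form a path, possibly empty. The components left by deleting $v$, which we call \emph{branches}, are this path and the sets $T_z$ for the children $z$ of $v$. Thus for every branch $B$,
\[
\pi(B)\le\tfrac12,\qquad\text{and the tree $B\cup\{v\}$, rooted at $v$, is spherically symmetric.}
\]
Let $\tau=\min\{s\ge0:X_s=v\}$. Fix $t$, and put
\[
u(x)=\PP_x(\tau>t),\qquad\delta=e^{-\gamma t/2}.
\]
In Steps 1 and 2, $B$ is any branch and $\mu$ is $\pi$ conditioned on $B$.

\subsection*{Step 1: from equilibrium, the centre is hit quickly}
If $f$ vanishes outside $B$, then $\pi(f)^2\le\pi(B)\|f\|^2\le\frac12\|f\|^2$ by Cauchy--Schwarz. So by \eqref{eq:spec}, the self-adjoint operator $Q=(P(x,y))_{x,y\in B}$ has its eigenvalues in $[0,1-\gamma/2]$. The walk can leave $B$ only through $v$, and therefore
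\begin{equation}\label{eq:avg}
\PP_\mu(\tau>t)=\frac{\langle\one_B,Q^t\one_B\rangle}{\pi(B)}\le(1-\gamma/2)^t\le\delta.
\end{equation}

\subsection*{Step 2: the worst start costs only a factor of two}
Call $|x|=\operatorname{dist}(x,v)$ the \emph{depth} of $x$. Let $h$ be the largest depth in $B$, and let $n_k$ be the number of vertices of $B$ at depth $k$, so that $n_1\le\dots\le n_h$. Exactly $n_k$ edges of $B\cup\{v\}$ join depths $k-1$ and $k$. Summing over edges,
\begin{equation}\label{eq:depth}
\EE_\mu|X_0|=\frac{\sum_{x\in B}\deg(x)\,|x|}{\sum_{x\in B}\deg(x)}
=\frac{\sum_{k=1}^h(2k-1)n_k}{2(n_1+\dots+n_h)-1}\ge\frac h2,
\end{equation}
because $1,3,\dots,2h-1$ have average $h$, and nondecreasing weights can only raise this average.

A vertex of $B$ at depth less than $h$ has one shallower neighbour and at least one deeper neighbour. So $|X_s|$, stopped at the first time $\sigma$ at which it equals $0$ or $h$, is a bounded submartingale. Optional stopping gives
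\[
\PP_\mu(|X_\sigma|=h)=\frac{\EE_\mu|X_\sigma|}{h}\ge\frac{\EE_\mu|X_0|}{h}\ge\frac12.
\]
Now fix $x\in B$, and let $\rho$ be the first time the walk is at depth $|x|$. A walk at depth $h$ visits every depth on its way to $v$, so $\PP_\mu(\rho<\tau)\ge1/2$. By symmetry, $u(X_\rho)=u(x)$ on $\{\rho<\tau\}$. The strong Markov property at $\rho$ gives $\PP_\mu(\tau>t)\ge\PP_\mu(\rho<\tau)\,u(x)$. Hence, by \eqref{eq:avg},
\begin{equation}\label{eq:max}
u(x)\le2\,\PP_\mu(\tau>t)\le2\delta.
\end{equation}

\subsection*{Step 3: hitting the centre is enough to mix}
Taking $f=\one_{\{v\}}$ in \eqref{eq:spec} shows that $P^s(v,v)\ge\pi(v)$ for all $s\ge0$. For $s\ge t$ and any vertex $y$, reversibility and the strong Markov property at $\tau$ therefore give
\[
\frac{P^s(v,y)}{\pi(y)}=\frac{P^s(y,v)}{\pi(v)}
\ge\EE_y\Big[\frac{P^{s-\tau}(v,v)}{\pi(v)};\ \tau\le t\Big]\ge1-u(y).
\]
It follows that for all vertices $x$ and $y$,
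\[
\frac{P^{2t}(x,y)}{\pi(y)}
\ge\EE_x\Big[\frac{P^{2t-\tau}(v,y)}{\pi(y)};\ \tau\le t\Big]
\ge(1-u(x))(1-u(y))\ge1-u(x)-u(y).
\]
Since $u(v)=0$, summing \eqref{eq:avg} over the branches with weights $\pi(B)$ gives $\pi(u)\le\delta$. Together with \eqref{eq:max}, this yields
\[
\|P^{2t}(x,\cdot)-\pi\|_{\mathrm{TV}}=\sum_y\big(\pi(y)-P^{2t}(x,y)\big)_+\le u(x)+\pi(u)\le3\delta,
\]
which is \eqref{eq:main}. Take $t=\lceil5\trel\rceil$. As $3e^{-5/2}<1/4$ and $\trel\ge1$, we obtain
\[
\tmix\le2\lceil5\trel\rceil\le12\,\trel.
\]

\subsection*{No pre-cutoff}
Let $\varphi$ be an eigenfunction with eigenvalue $1-\gamma$, scaled so that $\max|\varphi|=\varphi(x)=1$ for some $x$. Since $\pi(\varphi)=0$,
\begin{equation}\label{eq:lower}
(1-\gamma)^t=\sum_y\big(P^t(x,y)-\pi(y)\big)\varphi(y)\le2d(t).
\end{equation}
A tree is bipartite, so the spectrum of $P$ is symmetric about $1/2$. With at least three vertices this forces $\gamma\le1/2$, whence $1-\gamma\ge e^{-2\gamma}$. For $0<\varepsilon<1/2$ we conclude that
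\[
\tmix(\varepsilon)\ge\frac{\trel}{2}\log\frac1{2\varepsilon},
\qquad\text{and so}\qquad
\frac{\tmix(\varepsilon)}{\tmix(1-\varepsilon)}\ge\frac1{24}\log\frac1{2\varepsilon},
\]
using $\tmix(1-\varepsilon)\le\tmix\le12\,\trel$. The bound on the ratio also holds for the two-vertex tree, where the denominator is zero. This bound does not depend on the tree and tends to infinity as $\varepsilon\to0$, so pre-cutoff is impossible.\qed

\section{Continuous time}

The \emph{constant-speed} walk jumps from $x$ to each neighbour at rate $1/\deg(x)$, and has $\pi(x)\propto\deg(x)$. The \emph{variable-speed} walk jumps to each neighbour at rate $1$, and has uniform $\pi$. In \cite{CP}, continuous time is treated through a comparison theorem of Chen and Saloff-Coste \cite{CS}, which links the lazy walk to the constant-speed walk. The model of \cite{GNS} is the variable-speed walk. Our proof applies directly to both. Write $L$ for the generator and $\gamma=1/\trel$ for the smallest positive eigenvalue of $-L$, and read $P^t$ as $e^{tL}$.

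\begin{theorem}
For either continuous-time walk on a finite spherically symmetric tree, \eqref{eq:main} holds for all real $t\ge0$. Consequently $\tmix\le10\,\trel$, and no sequence of such walks has pre-cutoff.
\end{theorem}

\begin{proof}
In both models $\pi$ is constant on levels, so the centre is chosen as before.

In Step 1, if $f$ vanishes outside $B$, then $\langle f,-Lf\rangle\ge\gamma(\|f\|^2-\pi(f)^2)\ge\frac\gamma2\|f\|^2$. With $L_B=(L(x,y))_{x,y\in B}$, this gives $\PP_\mu(\tau>t)=\langle\one_B,e^{tL_B}\one_B\rangle/\pi(B)\le\delta$.

In Step 2, apply optional stopping to the jump chain, which is simple random walk. For uniform $\pi$, replace \eqref{eq:depth} by $\EE_\mu|X_0|=\sum_kkn_k/\sum_kn_k\ge(h+1)/2$.

Step 3 is unchanged, because $e^{sL}$ is self-adjoint with positive eigenvalues. This proves \eqref{eq:main}, and $t=5\trel$ gives $\tmix\le10\,\trel$.

Finally, \eqref{eq:lower} becomes $e^{-\gamma t}\le2d(t)$. Hence $\tmix(\varepsilon)/\tmix(1-\varepsilon)\ge\frac1{10}\log\frac1{2\varepsilon}$ for $0<\varepsilon<1/2$, which rules out pre-cutoff.
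\end{proof}

\begin{thebibliography}{9}

\bibitem{AB} D. Aldous and M. Brown, \emph{Inequalities for rare events in time-reversible Markov chains I}, in Stochastic Inequalities, IMS Lecture Notes Monogr. Ser. 22 (1992), 1--16.

\bibitem{BHP} R. Basu, J. Hermon and Y. Peres, \emph{Characterization of cutoff for reversible Markov chains}, Ann. Probab. 45 (2017), 1448--1487. arXiv:1409.3250.

\bibitem{CS} G.-Y. Chen and L. Saloff-Coste, \emph{Comparison of cutoffs between lazy walks and Markovian semigroups}, J. Appl. Probab. 50 (2013), 943--959.

\bibitem{CP} R. Chiclana and Y. Peres, \emph{No cutoff in spherically symmetric trees}, Electron. Commun. Probab. 27 (2022). arXiv:2107.14111.

\bibitem{GNS} N. Gantert, E. Nestoridi and D. Schmid, \emph{Cutoff on trees is rare}, J. Theoret. Probab. 37 (2024), 1417--1444. arXiv:2012.11484.

\bibitem{HLP} J. Hermon, H. Lacoin and Y. Peres, \emph{Total variation and separation cutoffs are not equivalent and neither one implies the other}, Electron. J. Probab. 21 (2016). arXiv:1508.03913.

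\bibitem{LP} D. A. Levin and Y. Peres, \emph{Markov Chains and Mixing Times}, second edition, with contributions by E. L. Wilmer, American Mathematical Society, 2017.

\bibitem{PShit} Y. Peres and P. Sousi, \emph{Mixing times are hitting times of large sets}, J. Theoret. Probab. 28 (2015), 488--519. arXiv:1108.0133.

\bibitem{PStree} Y. Peres and P. Sousi, \emph{Total variation cutoff in a tree}, Ann. Fac. Sci. Toulouse Math. (6) 24 (2015), 763--779. arXiv:1307.2887.

\end{thebibliography}

\end{document}
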